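\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Ex}[Thm]{\indent Example}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}
\newenvironment{Proofof}[1]{{\it Proof of #1.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\longto}{\longrightarrow}
\newcommand{\into}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{\mathbf{Spec}}
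\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Motivic intersection complex\\ in codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the motivic intersection complex of an integral scheme exists outside a closed subset of codimension at least four, and that it realizes to the $\ell$-adic intersection complex. There is no restriction on the characteristic or on the residue fields, so arithmetic threefolds are included. We give a reducible threefold on which it does not exist, and show that existence in dimension four contains an open case of Beauville's vanishing conjecture.
\end{abstract}

\bigskip

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 19E15 (14C25, 14F42, 14J17).}

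\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The purpose of this paper is to construct the motivic intersection complex at all points of codimension at most three of an integral scheme, in equal or mixed characteristic.

Let $j:U\into X$ be a dense regular open sub-scheme. Following Wildeshaus \cite{W1}, a \emph{motivic intersection complex} $j_{!*}\one_U$ is a Chow motive over $X$ which extends $\one_U$, and whose endomorphisms are determined by their restrictions to $U$. He shows that such an object is unique, and that it is a direct factor of every Chow motive extending $\one_U$. His existence theorem \cite[Thm.~3.11]{W1} covers schemes with regular normalization, and schemes of dimension at most two whose normalization has perfect residue fields at its singular points. He also asks whether $j_{!*}\one_U$ realizes to the usual intersection complex, and whether it is compatible with normalization \cite[Problems~3.13, 4.6]{W1}.

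Let us recall the later developments. In \cite{W2}, a weaker notion, which allows nilpotent endomorphisms restricting to zero, is shown to exist on Baily--Borel compactifications. Vaish used motivic versions of Morel's weight truncations \cite{Mo} to define a candidate for $j_{!*}\one_U$ on threefolds over a field \cite{V1}, and verified the original definition for certain Shimura varieties \cite{V3}. Rastogi and Vaish \cite{RV} then proved that the candidate is the motivic intersection complex for every irreducible threefold over a field of characteristic zero. This is the closest earlier result. Its proof transfers the purity of the Hodge theoretic intersection complex to motives. A conditional construction in all dimensions goes back to Corti and Hanamura \cite{CH}.

Our main result (Theorem~\ref{3A}) states that for \emph{every} integral scheme $X$ in the sense of \cite{W1}, the motivic intersection complex exists on an open sub-scheme containing all points of codimension at most three, and that it realizes there to the $\ell$-adic intersection complex. In particular, it exists on integral threefolds over arbitrary fields, and on three-dimensional integral schemes over $\BZ$ or $\BZ_p$. For surfaces, the hypothesis on the residue fields disappears (Corollary~\ref{3C}).

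In mixed characteristic, the purity and decomposition theorems of \cite{BBD} do not apply, and purity has to be proved directly. We work at one point $x$ at a time. Over the local ring at $x$, we choose a regular alteration carrying an effective anti-ample divisor with normal crossings. This divisor forces three intersection forms on the closed fibre to be definite: one on its components, one on their Picard varieties, and one on its double curves. The first two allow us to split off the unwanted part of the stalk. The third identifies the realization.

The statement one would most like to have is existence on every scheme. In this form it is false: the union of a three-dimensional quadric cone and a line through its vertex has no motivic intersection complex (Example~\ref{3F}). For integral schemes of dimension at least four, we neither prove nor disprove existence. We show instead what it would require. On the cone over an Abelian threefold $Y$, existence is \emph{equivalent} to the vanishing of Beauville's eigenspace $\CH^2_{(-2)}(Y\times Y)$ (Proposition~\ref{5A}), which to our knowledge is open. Over $\BC$, and granting Kimura's conjecture, existence with the expected realization on all equidimensional schemes is equivalent to the Lefschetz standard conjecture together with a part of Murre's vanishing conjecture (Theorem~\ref{5B}).

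Here is an overview of the individual sections. Section~\ref{1} reviews the properties of Beilinson motives that we need. Section~\ref{2} defines \emph{strict} extensions of $\one_U$ by conditions on stalks and co-stalks, and reduces their construction to a statement over the residue field of a point. The idea of filtering the category generated by motives of surfaces by Chow--K\"unneth degree, and of gluing point by point, is due to Vaish \cite{V1,V2,V3}. Section~\ref{3} contains the main results, and Section~\ref{4} the proof of Theorem~\ref{3A}. The positivity arguments there are local variants of those of Rapoport and Zink \cite{RZ} for semi-stable surfaces; for the intersection forms of complex threefolds, see de Cataldo and Migliorini \cite{CM}. Section~\ref{5} treats higher dimensions.

\medskip

{\bf Conventions}: As in \cite{W1}, the base $S$ is of finite type over an excellent Noetherian scheme of dimension at most two. \emph{Schemes} are separated and of finite type over $S$, except when we explicitly pass to a local ring or a field. Since motives do not see nilpotents, $X$ is assumed to be reduced. Chow groups have rational coefficients. Tate twists are omitted in $\ell$-adic cohomology.

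\section{Review of stalks and weights}
\label{1}

Write $DM(X)$ for the category of constructible Beilinson motives over $X$, with its six operations \cite{CD1}. It is pseudo-Abelian. Put $\BL:=\one(-1)[-2]$, and abbreviate $M\otimes\BL^{\otimes b}$ to $M\BL^b$. We shall use the following principles.

(A)~\emph{Localization.} Let $i$ and $j$ be complementary closed and open immersions. There are an exact triangle and an exact sequence
\[
i^!M\stackrel{u}{\longto}i^*M\longto i^*j_*j^*M\longto i^!M[1]\;,
\]
\[
\Hom(j^*M,j^*N[-1])\to\Hom(i^*M,i^!N)\to\Hom(M,N)\to\Hom(j^*M,j^*N)\;.
\]

(B)~\emph{Continuity.} Let $x\in X$ have closure $i:Z\into X$ and residue field $K$. Then $DM(K)$ is the $2$-colimit of the categories $DM(Z^\circ)$, for $Z^\circ$ open and dense in $Z$. Denote by $x^*M$ and $x^!M$ the images of $i^*M$ and $i^!M$ in $DM(K)$. Finite universal homeomorphisms induce equivalences on $DM$. Thus $DM(K)$ is the category of geometrical motives over the perfect closure of $K$ \cite[Sect.~14.3, 16.1]{CD1}. For $p:V\to\Spec K$ proper, put $h(V):=p_*\one_V$.

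(C)~\emph{Absolute purity.} If $q:V\to Y$ is a quasi-projective morphism of regular schemes, of relative dimension $-e$, then $q^!\one_Y\cong\BL^e$ \cite[Sect.~1, (D)]{W1}.

(D)~\emph{Weights} \cite{H,Bo}. The category $DM(X)$ has a bounded weight structure. The objects of its heart $CHM(X)$, the \emph{Chow motives}, are the direct factors of finite sums of motives $f_*\one_Y\BL^b$, for $f$ proper and $Y$ regular. The functors $f^*$, $f_!$, $x^*$ preserve weights $\le0$, and $f^!$, $f_*$, $x^!$ preserve weights $\ge0$. Hence $M$ is a Chow motive as soon as $j^*M$ is one, $i^*M$ has weights $\le0$, and $i^!M$ has weights $\ge0$. Chow motives over a generic point spread out to Chow motives; therefore a bound on weights at a generic point holds on a neighbourhood of it.

(E)~\emph{Extensions.} Restriction of Chow motives to an open sub-scheme is full and essentially surjective \cite[Thm.~1.7]{W1}. Let $j:U\into X$ be dense and regular, with complement $i$. A Chow motive $M$ with $j^*M\cong\one_U$ is a \emph{motivic intersection complex} if $\End(M)\to\End(\one_U)$ is injective. If it exists, then every Chow motive extending $\one_U$ has the form $j_{!*}\one_U\oplus i_*Q$ \cite[Def.~2.1, Thm.~3.1]{W1}.

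(F)~\emph{Realization.} Where the prime $\ell$ is invertible, there is an $\ell$-adic realization compatible with the six operations \cite[Thm.~7.2.24]{CD2}. For $A\in DM(K)$, write $H^n(A)$ for the cohomology of the geometric stalk of its realization. For integral $X$, put $c(x):=\dim\CO_{X,x}$. The $\ell$-adic intersection complex is the extension of $\BQ_{\ell,U}$ whose stalk at each $x\notin U$ lies in degrees $<c(x)$, and whose co-stalk lies in degrees $>c(x)$; these conditions determine it \cite[Prop.~2.1.9]{BBD}.

(G)~\emph{Surfaces} \cite{Mu,Sch}. For $V$ smooth and projective of pure dimension $r\le2$ over a perfect field, there is a Chow--K\"unneth decomposition $h(V)=\bigoplus_a h^a(V)$. Here $h^0(V)$ is an Artin motive, $h^1(V)$ is a direct factor of $h^1$ of a curve, and $h^{2r-a}(V)\cong h^a(V)\BL^{r-a}$. The motives $h^1$ form a category equivalent to that of Abelian varieties up to isogeny. Hence $H^*$ detects isomorphisms between them, as it does between Artin motives.

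\medskip

We add two formal observations.

\begin{Lem}\label{1A}
Let $U\subset X$ be open, and $M,N\in DM(X)$. If $\Hom(x^*M,x^!N)=0$ for all $x\notin U$, then $\Hom(M,N)\to\Hom(M_{|U},N_{|U})$ is injective.
\end{Lem}

\begin{Proof}
Let $\varphi$ vanish on $U$, and let $W\supset U$ be maximal among the open subsets on which it vanishes. Suppose that $X-W$ has a generic point $x$. For a small neighbourhood $i:Z^\circ\into X$ of $x$ in $X-W$, the set $W\cup Z^\circ$ is open. By (A), the restriction of $\varphi$ to it comes from an element of $\Hom(i^*M,i^!N)$. By (B), this element vanishes after shrinking $Z^\circ$. This contradicts maximality.
\end{Proof}

\begin{Lem}\label{1B}
Let $Q\stackrel{\alpha}{\to}B\stackrel{u}{\to}A\stackrel{\beta}{\to}Q'$ be morphisms of motives whose composition is an isomorphism. Then $u\cong\id_Q\oplus u'$, where $u'$ maps the cokernel of $\alpha$ to the kernel of $\beta$. If $u$ is the morphism $i^!N\to i^*N$, then $N\cong i_*Q\oplus N'$, and $u'$ is the corresponding morphism for $N'$.
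\end{Lem}

\begin{Proof}
We have $B=\alpha(Q)\oplus\ker(\beta u)$ and $A=u\alpha(Q)\oplus\ker\beta$. In the second situation, the adjoint morphisms $i_*Q\to N\to i_*Q'$ compose to an isomorphism.
\end{Proof}

\section{Definition of strict extensions}
\label{2}

We begin over a perfect field $K$. By (B), what follows applies to any field, through its perfect closure.

\begin{Lem}\label{2A}
Let $V$ be smooth and projective over $K$, and $P$ a direct factor of $h(V)$. Let $t\le1$, and assume that $H^n(P)=0$ for $n\le2t$. Then $\Hom(\BL^t,P[m])=0$ for all $m\in\BZ$.
\end{Lem}

\begin{Proof}
By a transfer argument, we may assume $K$ algebraically closed. Our group is the image of the projector $\pi$ of $P$ on the motivic cohomology group $H^{2t+m}(V,\BQ(t))$. For $t\le1$, the only such groups which can be non-zero are
\[
H^0(V,\BQ(0))=\BQ^{\pi_0(V)}\;,\qquad H^1(V,\BQ(1))=\BQ^{\pi_0(V)}\otimes K^*\;,
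\]
and $H^2(V,\BQ(1))=\Pic(V)_\BQ$ \cite[Lecture~4]{MVW}. On the first two, $\pi$ is zero because $H^0(P)=0$. If $t=1$, then $\pi$ is zero on the rational N\'eron--Severi group because $H^2(P)=0$. It acts on $\Pic^0(V)_\BQ$ through an endomorphism, up to isogeny, of the Picard variety, and this endomorphism is zero because $H^1(P)=0$. Being idempotent, $\pi$ is zero on $\Pic(V)_\BQ$.
\end{Proof}

\begin{Def}\label{2B}
(a)~An \emph{elementary motive of degree $m$} is a motive $P\BL^b$, where $P$ is a direct factor of $h(V)$ for some smooth projective $V$ of pure dimension $r\le2$, where $H^n(P)=0$ for $n\ne r$, and where $m=r+2b$.

(b)~Denote by $\CS_{\le m}$ and $\CS_{\ge m}$ the thick triangulated sub-categories of $DM(K)$ generated by the elementary motives of degree $\le m$ and $\ge m$, respectively.

(c)~A motive $A$ is \emph{below $c$} if $A\in\CS_{\le c-1}$, and $H^n(A)=0$ for $n\ge c$. A motive $B$ is \emph{above $c$} if $B\in\CS_{\ge c+1}$, and $H^n(B)=0$ for $n\le c$. These vanishings are required for every $\ell$ invertible in $K$.
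\end{Def}

By (G), the condition in (a) does not depend on $\ell$, and $h^a(V)$ is elementary of degree $a$ if $\dim V\le2$. The conditions in (c) pass to direct factors.

\begin{Prop}[{cf.\ \cite{V3}}]\label{2C}
There are no non-zero morphisms from $\CS_{\le m}$ to $\CS_{\ge m+1}$.
\end{Prop}

\begin{Proof}
Let $P\BL^b$ and $P'\BL^{b'}$ be elementary, with $r+2b<r'+2b'$. The dual of $P$ is ${}^tP\BL^{-r}$, where ${}^tP\subset h(V)$ is defined by the transposed projector. Put $t:=r+b-b'$. Then
\[
\Hom(P\BL^b,P'\BL^{b'}[n])=\Hom(\BL^t,{}^tP\otimes P'[n])\;.
\]
The cohomology of ${}^tP\otimes P'$ lies in degree $r+r'$, and $2t<r+r'\le4$. Hence Lemma~\ref{2A} applies.
\end{Proof}

For the rest of this section, $X$ is integral, $U$ is a dense regular open sub-scheme, and $W\supset U$ is open.

\begin{Def}\label{2D}
A \emph{strict extension} on $W$ is a Chow motive $M$ over $W$ extending $\one_U$, such that for every $x\in W-U$, the stalk $x^*M$ is below $c(x)$, and the co-stalk $x^!M$ is above $c(x)$.
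\end{Def}

\begin{Prop}\label{2E}
A strict extension $M$ is the motivic intersection complex of $W$, and it realizes to the $\ell$-adic intersection complex of $W[1/\ell]$. It is a direct factor of $f_*\one_Y$, for every proper surjective $f:Y\to W$ with regular source.
\end{Prop}

\begin{Proof}
The first claim follows from Proposition~\ref{2C} and Lemma~\ref{1A}, the second from (F). A closed point of the generic fibre of $f$ shows that $\one$ is a direct factor of $f_*\one_Y$ at the generic point, hence over a dense open subset. By (E), there are morphisms $M\to f_*\one_Y\to M$ whose composition is generically the identity. It is then the identity, since $\End(M)=\End(\one_U)=\BQ$.
\end{Proof}

\begin{Def}\label{2F}
A motive $C\in DM(K)$ \emph{has a gap at $c$} if there is an exact triangle
\[
B\longto A\longto C\longto B[1]\;,
\]
with $A$ of weights $\le0$ and below $c$, and $B$ of weights $\ge0$ and above $c$.
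\end{Def}

\begin{Lem}\label{2G}
If $C$ has a gap at $c$, then so does every direct factor of $C$.
\end{Lem}

\begin{Proof}
By Proposition~\ref{2C}, we have $\Hom(A,B)=\Hom(A,B[1])=0$. An idempotent of $C$ therefore extends uniquely to an endomorphism of the triangle \cite[Prop.~1.1.9]{BBD}. By uniqueness, the extension is idempotent. Its image is a triangle of the required type.
\end{Proof}

\begin{Lem}\label{2H}
Let $Z$ be integral with generic point $x$, and $A,B\in DM(Z)$. Assume that $x^*A$ is below $c$, and that $x^*B$ is above $c$. Then for all $y$ in a dense open subset of $Z$, the motive $y^*A$ is below $c$, and $y^!B$ is above $c+2\dim\CO_{Z,y}$.
\end{Lem}

\begin{Proof}
Consider the motives over $k(x)$ which extend, over a dense open $Z^\circ$, to a dualizable motive with all stalks in $\CS_{\le m}$. By (B), they form a thick sub-category. It contains the elementary motives of degree $\le m$. Indeed, the variety $V$ and the projector spread out to a smooth projective family with a projector, over a scheme mapping to some $Z^\circ$ by a finite universal homeomorphism. The resulting motive is dualizable. After inverting a prime $\ell$, its realization is lisse, so that its stalks are elementary of the same degree. The same holds for $\CS_{\ge m}$.

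We may thus assume that $Z$ is regular, that $A$ and $B$ are dualizable, and that their stalks lie in $\CS_{\le c-1}$ and $\CS_{\ge c+1}$. For every $\ell$, their realizations are lisse on $Z[1/\ell]$. Hence $y^*A$ is below $c$, and $y^*B$ is above $c$. Since $B$ is dualizable, (C) gives $y^!B\cong y^*B\,\BL^e$, with $e=\dim\CO_{Z,y}$.
\end{Proof}

\begin{Prop}\label{2I}
Let $M$ be a strict extension on $W$, and $x$ a generic point of $X-W$. Assume that there is a proper surjective morphism $f$ from a regular scheme $Y$ to a neighbourhood of $x$, such that the cone of $x^!f_*\one_Y\to x^*f_*\one_Y$ has a gap at $c(x)$. Then there is a strict extension on an open subset containing $W$ and $x$.
\end{Prop}

\begin{Proof}
Denote by $j$ the immersion of $W$. By Proposition~\ref{2E} and (A), the motive $x^*j_*M$ is a direct factor of the cone in question. By Lemma~\ref{2G}, it has a gap at $c(x)$. Spread out the corresponding triangle to a triangle
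\[
B\longto A\longto i^*j_*M\longto B[1]
\]
over a small irreducible neighbourhood $i:Z^\circ\into X$ of $x$ in $X-W$. We may assume that $A$ has weights $\le0$, that $B$ has weights $\ge0$, and that the conclusion of Lemma~\ref{2H} holds at all points of $Z^\circ$.

On the open set $W\cup Z^\circ$, define $M'$ by an exact triangle
\[
M'\longto j_*M\longto i_*B[1]\longto M'[1]\;.
\]
Then $j^*M'\cong M$, $i^*M'\cong A$ and $i^!M'\cong B$. By (D), $M'$ is a Chow motive. As $X$ is catenary, $c(y)=c(x)+\dim\CO_{Z^\circ,y}$ for $y\in Z^\circ$. Therefore $M'$ is strict.
\end{Proof}

\section{Main results}
\label{3}

Fix a scheme $X$ and a dense regular open sub-scheme $j:U\into X$.

\begin{Thm}\label{3A}
Let $X$ be integral. Then there is an open subset $W\supset U$, containing all points of codimension at most three, on which a strict extension exists. In particular, the motivic intersection complex of $W$ exists, and for every prime $\ell$ it realizes to the $\ell$-adic intersection complex of $W[1/\ell]$.
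\end{Thm}

We postpone the proof to Section~\ref{4}, and turn to reducible schemes. Call $X$ \emph{balanced} if for every $x\in X$, the dimensions of the irreducible components of $\Spec\CO_{X,x}$ differ by at most one.

\begin{Thm}\label{3B}
Let $X$ be any scheme. There are an open subset $W\supset U$ containing all $x$ with $\dim\CO_{X,x}\le3$, and a Chow motive $M$ over $W$ extending $\one_U$, with the following properties.

(a)~The $\ell$-adic realization of $M$ is the direct sum of the intersection complexes of the irreducible components of $W[1/\ell]$.

(b)~The kernel of $\End(M)\to\End(\one_U)$ is a nilpotent ideal.

(c)~If $X$ is balanced, then $M$ is the motivic intersection complex of $W$.
\end{Thm}

\begin{Proof}
Apply Theorem~\ref{3A} to the irreducible components $X_1,\ldots,X_s$, and remove from $X$ the resulting closed subsets $X_a-W_a$. Let $M_a$ be the direct image of the strict extension on $X_a\cap W$, and $M:=\bigoplus_aM_a$. Then (a) holds.

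The kernel in (b) is $\bigoplus_{a\ne b}\Hom(M_a,M_b)$. A composition of $s$ such morphisms passes twice through some $M_a$. It thus contains an endomorphism of $M_a$ vanishing on $U$, which is zero.

Let $x\in W-U$ lie on $X_a$ and $X_b$, in codimensions $c_a$ and $c_b$. If $X$ is balanced, then $c_a-1<c_b+1$. Proposition~\ref{2C} gives $\Hom(x^*M_a,x^!M_b)=0$, and Lemma~\ref{1A} gives (c).
\end{Proof}

Schemes of dimension at most two are balanced. We thus get the following strengthening of \cite[Thm.~3.11~(b)]{W1} and of the existence theorem of \cite{RV}.

\begin{Cor}\label{3C}
The motivic intersection complex exists on every scheme of dimension at most two, and on every balanced scheme of dimension three. It realizes to the $\ell$-adic intersection complex.
\end{Cor}

\begin{Cor}\label{3D}
Let $X$ be integral, of dimension at most three.

(a)~The motive $j_{!*}\one_U$ is the direct image of the motivic intersection complex of the normalization of $X$.

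(b)~For every proper surjective $f:Y\to X$ with regular source, the $\ell$-adic intersection complex of $X[1/\ell]$ is a direct factor of $Rf_*\BQ_\ell$.

(c)~If $a:X\to S$ is proper, then $a_*j_{!*}\one_U$ is a Chow motive over $S$ which realizes to the relative intersection cohomology of $X$.
\end{Cor}

\begin{Proof}
The normalization is finite and preserves codimensions of points, since $X$ is excellent. Direct image under a finite field extension preserves the conditions of Definition~\ref{2B}. Hence the direct image in (a) is strict. Parts (b) and (c) follow from Proposition~\ref{2E}, (D) and (F).
\end{Proof}

In dimension three, the word ``balanced'' cannot be removed from Corollary~\ref{3C}. To see this, we use the following criterion, which will also serve in Section~\ref{5}.

\begin{Prop}\label{3E}
Let $X$ be a scheme over a field, and $o$ a rational point such that $U=X-\{o\}$ is smooth and dense. Let $N$ be a Chow motive extending $\one_U$, and consider $u:o^!N\to o^*N$.

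(a)~Assume that $M=j_{!*}\one_U$ exists. Then $u$ is the direct sum of an isomorphism and of $o^!M\to o^*M$, and $\Hom(o^*M,o^!M)=0$.

(b)~Assume that $u$ is the direct sum of an isomorphism and of a zero morphism $B\to A$. Then $j_{!*}\one_U$ exists if and only if $\Hom(A,B)=0$.
\end{Prop}

\begin{Proof}
We have $\Hom(\one_U,\one_U[-1])=0$. By (A), for any extension $M$ of $\one_U$, the kernel of $\End(M)\to\End(\one_U)$ therefore equals $\Hom(o^*M,o^!M)$. Together with (E), this gives (a).

In (b), Lemma~\ref{1B} allows us to assume that $u$ is the zero morphism $B\to A$. Then $N$ has no non-zero direct factor $o_*Q$, because $u$ would contain $\id_Q$. By (E), the motivic intersection complex exists if and only if it equals $N$.
\end{Proof}

\begin{Ex}\label{3F}
Over any field, let $X\subset\BA^5$ be the union of the quadric cone
\[
X_1=\{x_1x_2=x_3x_4\,,\ x_5=0\}
\]
and of the $x_5$-axis $X_2$. Let $f:Y\to X_1$ be a small resolution; its fibre over the origin $o$ is $\BP^1$. Put $N:=f_*\one_Y\oplus\one_{X_2}$. By (C), $u$ is the direct sum of morphisms
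\[
\BL^2\oplus\BL^3\longto\one\oplus\BL\qquad\text{and}\qquad\BL\longto\one\;,
\]
both necessarily zero. But $\Hom(o^*N,o^!N)=\End(\BL)=\BQ$. Hence \emph{$X$ has no motivic intersection complex}. Its normalization $X_1\amalg X_2$ does have one. Thus \cite[Problem~4.6]{W1} has a negative answer for general reducible schemes.
\end{Ex}

\section{Proof of existence}
\label{4}

Let $X$ be integral, and $x$ a point of codimension $c\in\{1,2,3\}$, with residue field $K$. Our aim is to verify the hypothesis of Proposition~\ref{2I}.

\begin{Lem}\label{4A}
There are a projective alteration $f:Y\to\Spec\CO_{X,x}$ with $Y$ regular, and an effective divisor $G$ on $Y$ whose support has simple normal crossings, such that $H:=-G$ is ample.
\end{Lem}

\begin{Proof}
A projective alteration with regular source exists by de Jong's theorem, in the form \cite[Thm.~1.2.5]{T}. As it is generically finite over an affine scheme, the inverse of an ample line bundle has a non-zero section. Let $G$ be its divisor.

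A closed subset of dimension at most two of an excellent regular scheme can be transformed into a divisor with simple normal crossings, by finitely many blow-ups in regular centres lying over it \cite[Thm.~0.3, Cor.~0.4 and its proof]{CJS}. Apply this to the support of $G$. At each blow-up, replace $G$ by the sum of the exceptional divisor and of a large multiple of the pull-back of $G$. Then $-G$ remains ample.
\end{Proof}

Fix such $Y$ and $G$. The closed fibre $F$ has dimension at most $c-1$. Assume for the moment that $c\ge2$, and let $E_1,\ldots,E_r$ be the irreducible components of $F$ of dimension $c-1$. An effective divisor on $E_i$ cannot be anti-ample. Hence $E_i$ occurs in $G$, with some multiplicity $m_i>0$; in particular, it is regular. Write $G=\sum m_iE_i+G'$, and
\begin{equation}\label{eqD}
D:=-\sum_im_iE_i=H+G'\;.
\end{equation}
The effective divisor $G'$ meets the $E_i$ and the $E_{ij}:=E_i\cap E_j$ transversally. Put $E:=\coprod_iE_i$.

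In the next statement and its proof, we base change to the strict Henselization of $\CO_{X,x}$, keeping the notation. Thus $K$ is separably closed, but possibly imperfect. By Gabber's absolute purity \cite[Exp.~XVI]{ILO}, regular projective $K$-schemes have Gysin morphisms and traces, and satisfy Poincar\'e duality. Intersection numbers are computed over $K$. Consider the maps on cohomology with coefficients in $\BQ_\ell$
\[
\psi:H^{n-2}(E)\stackrel{\gamma}{\longto}H^n_F(Y)\longto H^n(F)\stackrel{\rho}{\longto}H^n(E)\;.
\]
The component of $\psi$ from $E_i$ to $E_j$ is multiplication by the class of $E_i$ if $i=j$. Otherwise, it is restriction to $E_{ij}$, followed by the Gysin morphism.

\begin{Prop}\label{4B}
(a)~The map $H^{c-2}\cup\psi:H^0(E)\to H^{2c-2}(E)$, where $H^{c-2}$ is the power of the ample class, is bijective.

(b)~If $c=3$, then $\psi:H^1(E)\to H^3(E)$ is bijective.

(c)~The map $\rho$ is injective for $n\ge c$, and $\gamma$ is surjective for $n\le c$.
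\end{Prop}

\begin{Proof}
(a)~The matrix of this map has the entries $e_{ij}:=E_i\cdot E_j\cdot H^{c-2}$. For rational numbers $a_i$, formula (\ref{eqD}) gives
\[
-\sum_{i,j}m_im_j\,e_{ij}\,a_ia_j=\sum_{i<j}m_im_j\,e_{ij}\,(a_i-a_j)^2+\sum_im_i\,(D\cdot E_i\cdot H^{c-2})\,a_i^2\;.
\]
We have $e_{ij}\ge0$ for $i\ne j$, and $D\cdot E_i\cdot H^{c-2}>0$. So the matrix is negative definite.

(b)~Let $V$ be regular and projective over $K$, and $V'$ the normalization of $(V\otimes\bar K)_{red}$. Then $V'\to V$ is a universal homeomorphism. Hence pull-back from $\Pic^0(V\otimes\bar K)_{red}$ to the Abelian variety $\Pic^0(V')_{red}$ is an isomorphism on rational Tate modules. In particular, the former group contains no torus. Its maximal Abelian quotient $J(V)$ is therefore isogenous to $\Pic^0(V')_{red}$, and has rational Tate module $H^1(V)$. It is contravariant in $V$. If $V$ is a connected curve, then $\tr_V$ is a positive rational multiple of $\tr_{V'}$. Thus, up to a universal sign, $\tr_V(a\cup b)$ is the Riemann form of an ample rational divisor class on $J(V)$.

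For $a=(a_i)$ and $b=(b_i)$ in $H^1(E)$, put $ma:=(m_ia_i)$ and $mb:=(m_ib_i)$. Formula (\ref{eqD}) gives
\begin{align*}
-\tr_E\bigl(\psi(ma)\cup mb\bigr)={}&\sum_{i<j}m_im_j\tr_{E_{ij}}\bigl((a_i-a_j)\cup(b_i-b_j)\bigr)\\
&+\sum_im_i\tr_{E_i}(a_i\cup b_i\cup D)\;.
\end{align*}
On $E_i$, a multiple of $H$ is represented by a regular hyperplane section $C_i$, by Bertini's theorem over the infinite field $K$ \cite[Cor.~3.4.14]{FOV}. The restriction of $G'$ to $E_i$ is a non-negative combination of regular curves. So the right hand side is the Riemann form of a sum of pull-backs of ample classes, under homomorphisms from $J(E)=\prod J(E_i)$ to various $J(C)$. The restrictions to all the $C_i$ occur among these homomorphisms.

The complement of $C_i$ in $E_i$ is affine. By Artin vanishing and Poincar\'e duality, $H^1(E_i)\to H^1(C_i)$ is injective. Hence $J(E)\to\prod J(C_i)$ has finite kernel. Our class on $J(E)$ is therefore ample, and its Riemann form is non-degenerate. Poincar\'e duality on $E$ gives (b).

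(c)~The complement in $F$ of $\bigcup E_i$ has dimension at most $c-2$, and codimension at least two in $Y$. In the given degrees, we may therefore replace $F$ by $\bigcup E_i$. Use the two Mayer--Vietoris spectral sequences of this closed covering, without and with supports. They settle all cases except $n=c=3$. In that case, let $C$ run through the connected components of the $E_{ij}$, $i<j$, and let
\[
d:\bigoplus_CH^0(C)\longto\bigoplus_iH^2(E_i)
\]
be the alternating sum of the Gysin morphisms. Then the cokernel of $\gamma$ is a sub-space of the kernel of $d$, and the kernel of $\rho$ is a quotient of the cokernel of the transpose of $d$. It remains to show that $d$ is injective.

A rational element $a$ of the source is given by numbers $a_{i,C}=-a_{j,C}$, for $C\subset E_{ij}$. Write $a_C^2$ for their common square. The image of $a$ is the family of divisors $Z_i=\sum_Ca_{i,C}\,C$ on the $E_i$. Put
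\[
q(a):=\sum_im_i^{-1}\,(Z_i\cdot Z_i)_{E_i}\;.
\]
For $C\subset E_{ij}$, we have $(C\cdot C)_{E_i}=E_j\cdot C$. By (\ref{eqD}), the coefficient of $a_C^2$ in $q$ is thus
\[
\frac{(m_iE_i+m_jE_j)\cdot C}{m_im_j}=-\frac{1}{m_im_j}\Bigl(D\cdot C+\sum_{k\ne i,j}m_k\,E_k\cdot C\Bigr)\;.
\]
The other terms of $q$ come from the triple points $p\in E_i\cap E_j\cap E_k$. At such a point, write $a_{ij}$ for $a_{i,C}$, where $C$ is the component of $E_{ij}$ through $p$, and similarly for the other pairs. The point $p$ contributes
\[
2\,[k(p):K]\Bigl(\frac{a_{ij}a_{ik}}{m_i}+\frac{a_{ji}a_{jk}}{m_j}+\frac{a_{ki}a_{kj}}{m_k}\Bigr)\;.
\]
Collecting terms, we find
\[
-q(a)=\sum_C\frac{D\cdot C}{m_im_j}\,a_C^2+\sum_p\frac{[k(p):K]}{m_im_jm_k}\,(m_ka_{ij}+m_ia_{jk}+m_ja_{ki})^2\;.
\]
Now $D\cdot C>0$, because $H$ is ample and $G'$ does not contain $C$. Hence the rational form $q$ is negative definite, and so it is non-degenerate over $\BQ_\ell$. Since it factors through $d$, the map $d$ is injective.
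\end{Proof}

We return to the local ring $\CO_{X,x}$ itself, and allow $c=1$. Put $N:=f_*\one_Y$.

\begin{Prop}\label{4C}
The cone of $u:x^!N\to x^*N$ has a gap at $c$.
\end{Prop}

\begin{Proof}
By base change, $x^*N=h(F)$, and $x^!N$ is the direct image of $i_F^!\one_Y$, where $i_F:F\into Y$. These motives have weights $\le0$ and $\ge0$, respectively. If $c=1$, then $F$ is finite, $x^*N$ is an Artin motive, and $x^!N\cong h(F)\BL$ by (C). There is nothing more to prove in this case, so let $c\ge2$.

\emph{Step 1: comparison with a smooth variety.} Resolve the singularities of the reduced base change of $E$ to the perfect closure of $K$. This gives a morphism $t:T\to E$, where $T$ is smooth and projective, of pure dimension $c-1$, over a finite purely inseparable extension of $K$. Adjunction and (C) give morphisms
\[
h(T)\BL\stackrel{\gamma_T}{\longto}x^!N\stackrel{u}{\longto}x^*N\stackrel{\rho_T}{\longto}h(T)\;.
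\]
We claim that
\begin{equation}\label{eqS}
\mathrm{Cone}(\rho_T)\in\CS_{\le c-1}\qquad\text{and}\qquad\mathrm{Cone}(\gamma_T)\in\CS_{\ge c+1}\;.
\end{equation}
The morphism $T\to F$ is a finite universal homeomorphism away from closed subsets of dimension at most $c-2$ of source and target. By localization, the two cones are built from the motives $h(V)$ and from the direct images of $q^!\one_Y$, respectively, for projective morphisms $q:V\to F\subset Y$ with $\dim V\le c-2$. Repeating this argument with the normalization of a curve, we may assume that $V$ is smooth of dimension $e\le c-2$ over a finite purely inseparable extension of $K$. Then the motives in question are $h(V)\in\CS_{\le2c-4}$ and $h(V)\BL^{c-e}\in\CS_{\ge4}$. Since $c\le3$, this proves (\ref{eqS}).

On geometric cohomology, $t_*t^*$ is multiplication by the degree of $t$, so $t^*$ is injective. For $n>2c-4$, the compactly supported cohomology of any dense open subset of $T$ surjects onto $H^n(T)$, so $t^*$ is surjective. Hence $t^*$ is bijective in degrees $\ge c$. Dually, $t_*$ is bijective in degrees $\le c-2$. The realizations of $\rho_T$ and $\gamma_T$ are $t^*\rho$ and $\gamma t_*$, the latter up to a non-zero scalar on each component of $T$, due to the choice of the isomorphism in (C). Therefore Proposition~\ref{4B} holds with $T$ in place of $E$.

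\emph{Step 2: splitting.} Write $h^a:=h^a(T)$. Let
\[
\alpha_0:\bigoplus_{a\le c-2}h^a\BL\longto x^!N\qquad\text{and}\qquad\beta_0:x^*N\longto\bigoplus_{a\ge c}h^a
\]
be induced by $\gamma_T$ and $\rho_T$. If $c=2$, put $\alpha:=\alpha_0$ and $\beta:=\beta_0$. Then $\beta u\alpha:h^0\BL\to h^2$ is an isomorphism, by Proposition~\ref{4B}~(a) and (G).

If $c=3$, then multiplication by $H$, composed with $\gamma_T$ and with $\rho_T$, gives two further morphisms $h^0\BL^2\to x^!N$ and $x^*N\to h^4\BL^{-1}$. Add them to $\alpha_0$ and $\beta_0$, to obtain $\alpha$ and $\beta$ with
\[
\beta u\alpha:\ h^0\BL\oplus h^1\BL\oplus h^0\BL^2\longto h^4\BL^{-1}\oplus h^3\oplus h^4\;.
\]
On both sides, the summands are elementary of degrees $2$, $3$, $4$. By Proposition~\ref{2C}, the matrix of $\beta u\alpha$ is triangular. Its first and third diagonal entries are bijective on cohomology by Proposition~\ref{4B}~(a), since $\psi$ commutes with $H$. The second is bijective on cohomology by Proposition~\ref{4B}~(b). By (G), all three are isomorphisms. Hence so is $\beta u\alpha$.

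In both cases, Lemma~\ref{1B} shows that the cone of $u$ is the cone of a morphism $B\to A$, where $A:=\ker\beta$ and $B:=\mathrm{coker}\,\alpha$. These are direct factors of $x^*N$ and $x^!N$, so they have weights $\le0$ and $\ge0$.

\emph{Step 3: degrees.} The morphism $\beta_0$ is a split epimorphism, and $A$ is a direct factor of its kernel. This kernel is an extension of $\bigoplus_{a<c}h^a$ by $\mathrm{Cone}(\rho_T)[-1]$. It lies in $\CS_{\le c-1}$ by (\ref{eqS}), and has no cohomology in degrees $\ge c$ by Proposition~\ref{4B}~(c). Thus $A$ is below $c$.

Similarly, $B$ is a direct factor of the cokernel of the split monomorphism $\alpha_0$. This cokernel is an extension of $\mathrm{Cone}(\gamma_T)$ by $\bigoplus_{a\ge c-1}h^a\BL$. By (\ref{eqS}) and Proposition~\ref{4B}~(c), it is above $c$.
\end{Proof}

\begin{Proofof}{Theorem~\ref{3A}}
Let $W\supset U$ be maximal among the open subsets carrying a strict extension. Suppose that a generic point $x$ of $X-W$ has codimension at most three. The alteration of Lemma~\ref{4A} extends to a projective alteration of a neighbourhood of $x$. Its source is regular after shrinking the neighbourhood, because the singular locus is closed and has closed image. By Propositions~\ref{4C} and \ref{2I}, $W$ can be enlarged. This is a contradiction.
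\end{Proofof}

\section{On the problem of existence in higher dimension}
\label{5}

In this section, $S=\Spec\BC$. Let $Y\subset\BP^m$ be smooth, closed and of pure dimension $n$, with hyperplane class $L$. Let $X$ be the affine cone over $Y$, with vertex $o$. It is resolved by the total space of $\CO_Y(-1)$. Let $N$ be the direct image of $\one$ under this resolution. By the self-intersection formula, $u:o^!N\to o^*N$ equals
\[
-L:h(Y)\BL\longto h(Y)\;.
\]

For an Abelian variety, denote by $\CH^p_{(s)}$ the sub-space of $\CH^p$ on which $[k]^*$ acts as $k^{2p-s}$, for all $k$. Beauville conjectures that it is zero for $s<0$ \cite{Be}.

\begin{Prop}\label{5A}
Let $Y$ be an Abelian threefold, embedded by a symmetric line bundle. The motivic intersection complex exists on the four-dimensional cone $X$ if and only if $\CH^2_{(-2)}(Y\times Y)=0$.
\end{Prop}

\begin{Proof}
By K\"unnemann's Lefschetz decomposition \cite{Ku},
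\[
h(Y)=\bigoplus_{a=0}^3\ \bigoplus_{e=0}^{3-a}P^a\BL^e\;.
\]
Here $P^a$ has cohomology in degree $a$ only, its dual is $P^a\BL^{-a}$, and $[k]^*$ acts on $P^a\BL^e$ as $k^{a+2e}$. The operator $L$ identifies the term of index $e$ with a twist of the next one, and kills the last. So Proposition~\ref{3E}~(b) applies, with $A=\bigoplus P^a$ and $B=\bigoplus P^b\BL^{4-b}$. We have
\[
\Hom(P^a,P^b\BL^{4-b})=\Hom(\BL^{a+b-4},P^a\otimes P^b)\;.
\]
By Lemma~\ref{2A}, this vanishes unless $a=b=3$. On the other hand, $\CH^2_{(-2)}(Y\times Y)$ is a direct sum of groups $\Hom(\BL^{2-e},P^a\otimes P^b)$, with $e\ge0$ and $a+b+2e=6$. By Lemma~\ref{2A} again, only the term $a=b=3$ remains.
\end{Proof}

Let us compare the general problem with three conjectures on complex Chow motives.

\begin{enumerate}
\item[(Lef)] For all $(Y,L)$ and $j\ge1$, the inverse of $L^j:H^{n-j}(Y)\to H^{n+j}(Y)$ is induced by an algebraic correspondence \cite{Kl}.
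\item[(Fin)] All Chow motives are finite dimensional \cite{Ki}.
\item[(Van)] If $P$ is a Chow motive with $H^a(P)=0$ for $a\le1$, then $\Hom(\one,P)=0$.
\end{enumerate}

Under the first two, (Van) says that $\CH^p(h^a(Y))=0$ for $a\ge2p+2$, which is part of Murre's vanishing conjecture. The construction in the proof of part (c) below follows the lines of \cite{CH} and \cite{W2}.

\begin{Thm}\label{5B}
Consider the assertion \emph{(Ex)} that the motivic intersection complex exists on all equidimensional schemes over $\BC$, and the assertion \emph{(Re)} that moreover it realizes to the intersection complex.

(a)~\emph{(Ex)} implies that $L:\CH^p(Y)\to\CH^{p+1}(Y)$ is injective for all $(Y,L)$, whenever $2p+2\le n$.

(b)~\emph{(Re)} implies \emph{(Lef)}.

(c)~Assume \emph{(Fin)}. Then \emph{(Re)} holds if and only if \emph{(Lef)} and \emph{(Van)} do.
\end{Thm}

\begin{Proof}
(a)~We may assume that $p\ge0$. Let $Y':=(\BP^1)^n$, and let $M$ be the motivic intersection complex of the cone over $Y\amalg Y'$. Put $A:=o^*M$ and $B:=o^!M$. The motive $h(Y')$ is a sum of powers of $\BL$, and $\binom{n}{p+1}>\binom np$. Hence there is a split epimorphism $o^*N\to\BL^{p+1}$ whose composition with $u$ is zero. By Proposition~\ref{3E}~(a), $\BL^{p+1}$ is a direct factor of $A$, and therefore
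\begin{equation}\label{eqV}
\Hom(\BL^{p+1},B)=0\;.
\end{equation}
A class in $\CH^p(Y)$ killed by $L$ is a morphism $\BL^{p+1}\to o^!N$ killed by $u$. It factors through $B$, so it is zero.

(b)~Under (Re), the morphism $o^!M\to o^*M$ is zero on cohomology, for reasons of degree. By Proposition~\ref{3E}~(a), each $(Y,L)$ thus has an algebraic correspondence $\Lambda$ with $L\Lambda L=L$ on cohomology. Apply this to $Y\times\BP^{j-1}$, with the class $L+\eta$, where $\eta$ is the hyperplane class. By hard Lefschetz, $\Lambda$ inverts $L+\eta:H^{n+j-2}\to H^{n+j}$. For $a\in H^{n-j}(Y)$, this gives
\[
\Lambda(L^ja)=\sum_{i=0}^{j-1}(-\eta)^iL^{j-1-i}a\;.
\]
The direct image of this class on $Y$ is $(-1)^{j-1}a$. This proves (Lef).

(c)~By (b), we may assume (Lef) throughout. Let $K$ be finitely generated over $\BC$. Since $\bar K\cong\BC$, those of the three conjectures which hold over $\BC$ hold over $K$. Homological motives over $K$ are then semi-simple \cite{Kl,J}, and homologically trivial endomorphisms of Chow motives are nilpotent \cite[Prop.~7.5]{Ki}. In particular, idempotents and isomorphisms lift from homological to Chow motives.

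Assume (Re). It suffices to prove (Van) when $P$ is homologically simple, of degree $a\ge2$. By the Lefschetz decomposition and weak Lefschetz, some twist $P\BL^p$ is a direct factor of $h(Y)$, with $n=a+2p$, whose cohomology is primitive. If $p<0$, then $\Hom(\one,P)\subset\CH^p(Y)=0$. Otherwise, use the notation of (a). The cohomology of $B$ is the kernel of $u$ on cohomology. So $P\BL^{p+1}$ is a direct factor of $B$, and (\ref{eqV}) gives $\Hom(\one,P)=0$.

Conversely, assume (Van). We first prove the following.

\smallskip
$(*)$ \emph{Let $v:B\to A$ be a morphism in $DM(K)$, with $B$ of weights $\ge0$ and $A$ of weights $\le0$. Then $v\cong\id_Q\oplus v'$, where $v'$ is zero on cohomology.}
\smallskip

Weight filtrations give morphisms $B_0\to B$ and $A\to A_0$, where $B_0$ and $A_0$ are Chow motives. Suppose that $H^m(v)\ne0$. The weights of $H^m(B)$ are $\ge m$, and those of $H^m(A)$ are $\le m$. By strictness, $H^m(v)$ is non-zero on the graded pieces of weight $m$. These pieces are a quotient of $H^m(B_0)$ and a sub-space of $H^m(A_0)$, respectively. So the composition $v_0:B_0\to A_0$ is non-zero on cohomology. By semi-simplicity, there is $w$ such that $wv_0$ is a non-zero idempotent on cohomology. By nilpotence, a polynomial in $wv_0$ without constant term is an idempotent lifting it. Lemma~\ref{1B} splits its image off $v$. Induction on the dimension of $H^*(A)$ proves $(*)$.

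Now let $X$ be equidimensional. Let $W\supset U$ be maximal such that $\one_U$ extends to a Chow motive $M$ over $W$ realizing to the intersection complex. Suppose that $X-W$ has a generic point $x$. Extend $M$ to a Chow motive over $X$, by (E), and apply $(*)$ to the morphism from its co-stalk to its stalk at $x$. By (B) and Lemma~\ref{1B}, we get a Chow motive $M'$ extending $M$ over some $W\cup Z^\circ$, with $x\in Z^\circ$, such that $x^!M'\to x^*M'$ is zero on cohomology. By the decomposition theorem \cite[Thm.~6.2.5]{BBD}, the realization of $M'$ is the direct sum of the intersection complex and of a complex supported on $Z^\circ$. The latter must vanish at $x$, hence near $x$. This contradicts maximality, so $W=X$.

Finally, let $x\notin U$, $A:=x^*M$ and $B:=x^!M$. Apply $(*)$ to the boundary morphisms of the weight filtrations. This allows us to choose $A\to A_0$ surjective and $B_0\to B$ injective on cohomology. Then the cohomology of $A_0$ lies in degrees $<c(x)$, and that of $B_0$ in degrees $>c(x)$. By (Van), $\Hom(A_0,B_0)=\Hom(\one,A_0^\vee\otimes B_0)=0$. By orthogonality of weights, every morphism $A\to B$ factors through a morphism $A_0\to B_0$. Lemma~\ref{1A} shows that $M$ is the motivic intersection complex.
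\end{Proof}

\end{document}
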